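\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ropt}{R^*_{\mathrm{avg}}}

\title{Uncoded Storage is Asymptotically Optimal\\ for Random Data Shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed learning, a master node deals $N$ data points of $d$ bits at random among $K$ workers before every epoch. If each worker can store $S$ points, coded broadcasts reduce the cost of a shuffle to about $N^2/(KS)$ points. The published lower bounds that match this rate assume that the workers store raw data. Without that assumption, the standard converse methods lose a factor of two.

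We remove the assumption. We prove that every scheme, with arbitrary and possibly nonlinear storage, delivery and decoding, must send $(1-o(1))N^2/(KS)$ points on average when $d$ is fixed, $S/N\to0$ and $KS/N\to\infty$. The point size $d$ may also grow as a small multiple of $\log(KS/N)$. Uncoded storage attains this rate for large data-sets, so the optimal rate of random shuffling is determined to first order. When the stored fraction $\mu=S/N$ is fixed and $K$ grows, we show that at least $(1-\mu)/\ln\frac{1}{1-\mu}-o(1)$ batches must be sent. This is within half a batch of the achievable rate for every $\mu$. The proof compares broadcasts arranged on the lines of a finite plane. It selects them adaptively, by applying the copy lemma to many posterior samples of the data-set.
\end{abstract}

\section{Introduction}

Many distributed training algorithms give every worker a new random batch of data at each epoch. Moving these batches from the master node to the workers is expensive. Lee, Lam, Pedarsani, Papailiopoulos and Ramchandran \cite{Lee} observed that spare storage at the workers can serve as side information for a coded broadcast. Suppose that each of $K$ workers stores a fraction $\mu$ of a large data-set of $N$ points. Their scheme delivers a uniformly random shuffle with about $N(1-\mu)/(\mu K)$ transmitted points. This is $(1-\mu)/\mu$ batches, however many workers there are.

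Attia and Tandon \cite{AT} gave an information theoretic formulation of the problem and asked for the best trade-off between storage and communication. In their model a worker may store any function of the data. Their converse, however, is proved for \emph{uncoded} storage, where each worker keeps a subset of the data bits. It sorts the bits according to the set of workers that hold them. No such sorting is available when a worker stores parities, hashes or other functions of many points. The question of how much coded storage can save has therefore remained open.

We show that, for random shuffles of data points of bounded size, it saves nothing to first order.

\medskip
\noindent\textbf{\underline{Related Works on Data Shuffling and Connections to Coded Caching}}:
The worst-case rate was first found for at most three workers \cite{AT16a} and for workers with no spare storage \cite{AT16b}. For uncoded storage of $m$ batches, where $m$ is an integer, Attia and Tandon \cite{AT} proved the worst-case lower bound $N(K-m)/(Km)$ and nearly matched it. Elmahdy and Mohajer \cite{EM} matched it exactly. Shuffling without a master was studied in \cite{WanDec}, and \cite{Umbrella} derives several such converses from one inequality. The general lower bounds in \cite{AT,EM,WanDec,Umbrella} all require uncoded storage.

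Coded caching \cite{MN}, on which coded shuffling is based, has the same difficulty. Its trade-off is known for uncoded placement \cite{WTP,YMA18}, and coded placement is strictly better for some small caches \cite{CFL,GV}. For unrestricted placement, a sequence of converses, including \cite{WBW}, led to the factor $2.00884$ of Yu, Maddah-Ali and Avestimehr \cite{YMA19}. With many users, many files and a small cached fraction $\mu$, their bounds give about $1/(2\mu)$ files, while about $1/\mu$ files are achievable. Computer-aided converses have settled some small systems, for general codes \cite{Tian} and for linear codes \cite{CX}. We know of no earlier converse, for shuffling or for caching, that closes this factor of two for arbitrary codes.

Our proof uses several known tools. Conditionally independent copies are the source of non-Shannon information inequalities \cite{ZY}. As in \cite{GR}, we apply them directly to the problem at hand. Sampling a broadcast that is consistent with many random data-sets resembles dependent random choice \cite{FS}. We differentiate entropies along random subsets, as in the area theorem \cite{AKB}, and we reveal random coordinates to control marginal entropies, as in \cite{Montanari}. Comparing broadcasts that repeat a user's demand is a familiar step in caching converses \cite{Tian,YMA19}.

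\subsection{Main Contributions of this Paper}

We study the master-worker model of \cite{AT} under uniformly random shuffles, as in \cite{Lee}.

\medskip
\noindent$\bullet$\hspace{5pt} We prove a lower bound for arbitrary codes. If the workers store a fraction $\mu$ of the data and $K$ is large, at least $(1-\mu)/\ln\frac1{1-\mu}-o(1)$ batches must be sent (Theorem~\ref{thm:lower}).

\medskip
\noindent$\bullet$\hspace{5pt} We deduce that the optimal rate is $(1+o(1))N^2/(KS)$ when the storage is much larger than a batch and much smaller than the data-set (Theorem~\ref{thm:main}). In this range the scheme of \cite{Lee} is asymptotically optimal among all codes, and the worst-case bound of \cite{AT} holds to first order without the uncoded assumption.

\medskip
\noindent$\bullet$\hspace{5pt} For every fixed $\mu$, we show that coded storage can save at most half a batch as $K\to\infty$ (Theorem~\ref{thm:gap}).

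\medskip
These results require $KS/N\geq C\,5^d$, where $d$ is the number of bits in a data point and $C$ is a large constant. They therefore do not settle the corresponding question for coded caching, where the file size tends to infinity before the number of users does.

\section{System Model}

The data-set is $D=(D_1,\dots,D_N)$, where the points $D_x$ are independent and uniform on $\{0,1\}^d$. We measure information in data points. Thus $\log$ and all entropies are to the base $2^d$, and $H(D)=N$.

There are $K$ workers, and $K$ divides $N$. A \emph{shuffle} is an ordered partition of the $N$ indices into $K$ batches of size $N/K$, one for each worker. The shuffles $\pi_1,\pi_2,\dots$ are uniform, independent of each other, and independent of $D$. The shuffle $\pi_t$ becomes known to all nodes at the start of epoch $t$.

During epoch $t$, worker $k$ holds $Z_k^t$, which is an arbitrary function of $D$ and $\pi_1,\dots,\pi_t$. For every value of these shuffles, $Z_k^t$ must determine the worker's current batch and must satisfy
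\begin{equation}
H(Z_k^t)\leq S,\qquad\text{where } N/K\leq S\leq N .
\end{equation}

\subsection{Data Delivery Phase}

Once $\pi_{t+1}$ is drawn, the master broadcasts a message $X^{t+1}$, which is an arbitrary function of $D$ and $\pi_1,\dots,\pi_{t+1}$. Worker $k$ must recover its new batch from $X^{t+1}$, $Z_k^t$ and the shuffles.

\subsection{Storage Update Phase}

Worker $k$ then computes $Z_k^{t+1}$ from the same information. The initial contents $Z_k^1$ are placed free of charge.

\begin{definition}[\textbf{Average Communication}]
The rate of a scheme is $\sup_{t\geq1} H(X^{t+1}\mid\pi_1,\dots,\pi_{t+1})$. The infimum of the rate over all schemes is $\Ropt=\Ropt(K,N,S,d)$.
\end{definition}

A lower bound on $\Ropt$ is also a lower bound on the worst-case rate of \cite{AT}.

\begin{remark}
Our converse uses only the storage bound and decodability in a single epoch. It also tolerates errors. If decoding fails with probability $P_e$, the master can append a flag and, on failure, the whole data-set. This adds at most $1+P_eN$ to the rate.
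\end{remark}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $z_+=\max(z,0)$. The storage measured in batches is $m=KS/N$. For a list $s=(i_1,\dots,i_n)\in[N]^n$, we put $D_s=(D_{i_1},\dots,D_{i_n})$. All random variables take finitely many values. For a random variable $E$, define
\begin{equation}
G(E)=\frac1N H(D\mid E),\qquad w(E)=\frac1N\sum_{x=1}^N H(D_x\mid E).
\end{equation}
Then $0\leq G(E)\leq w(E)\leq1$, and neither quantity increases when information is added to $E$. Finally, let
\begin{equation}
\psi(\mu)=\frac{1-\mu}{\ln\frac1{1-\mu}},\qquad 0<\mu<1 .
\end{equation}

\section{Main Results and Discussions}

We begin with the achievable rate, which is not new. It comes from the scheme of \cite{MN} applied to whole data points, and it is a variant of the schemes in \cite{Lee} and \cite[Theorem~1]{AT}. We state it because we need a version that works for every $d$.

\begin{theorem}\label{thm:upper}
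Let $i=\lfloor m\rfloor-1$. For every $d$, uncoded storage achieves
\begin{equation}
\Ropt\leq\frac NK\cdot\frac{K-i}{i+1}+O_K(\sqrt N),
\end{equation}
where the implied constant depends only on $K$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\begin{example}
Let $K=3$ and $S=2N/3$. Split the points into three equal classes. Worker $k$ keeps class $k$ permanently, in addition to its current batch. A random shuffle assigns about $N/9$ points of each class to each worker. For each pair of workers $k,k'$, the master sends the XOR of two lists: the points of class $k'$ assigned to $k$, and the points of class $k$ assigned to $k'$. The total is about $N/3$ points.
\end{example}

The next theorem is our converse. It places no restriction on the storage, delivery or decoding functions.

\begin{theorem}\label{thm:lower}
For every $\mu\in(0,1)$ and $\eps>0$ there is a constant $C$ with the following property. If $K\geq C\,5^d$ and $S\leq\mu N$, then
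\begin{equation}
\Ropt\geq\frac NK\left(\frac{1-\mu}{\ln\frac1{1-\mu}}-\eps\right).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:lower}.

\begin{remark}[\textbf{Outline of the converse}]
The following sketch assumes that $\mu$ is small and ignores lower order terms. Suppose that a broadcast costs $r$ batches. Fix the storage contents, and show an observer the broadcasts for many different shuffles. Let $G(a)$ and $w(a)$ be the observer's joint and marginal uncertainty after $aK$ broadcasts. Then $G(a)\geq(1-ra)_+$.

The first step shows that each broadcast tells the observer about $w(a)$ batches of new information about a typical worker's storage (Lemma~\ref{lem:bundle}). The storage is bounded, so
\[
\mu\gtrsim\int w(a)\,da .
\]
The trivial inequality $w\geq G$ now gives $r\gtrsim1/(2\mu)$. This is the familiar loss of a factor of two. It occurs when the broadcasts reveal individual points early, so that $w$ falls as fast as $G$.

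The second step turns early revelation to our advantage. If $w-G$ is small, we can find further broadcasts that mostly repeat what the observer already knows. We draw many data-sets from the observer's posterior and resample old broadcasts conditionally on all of them (Lemma~\ref{lem:copy}). This gives $-aG'(a)\leq w(a)-G(a)$, and hence
\[
\mu\gtrsim\int\bigl(G-aG'\bigr)\,da=2\int G\,da\geq\frac1r .
\]

The resampled shuffles are correlated with what the observer has seen. The first step must therefore tolerate a bounded amount of correlation per broadcast, of arbitrary form. This is why we need many workers. The number of posterior samples is proportional to $2^d$, and this is the source of the condition on $d$.
\end{remark}

Since $\mu\psi(\mu)\to1$ as $\mu\to0$, the two bounds meet for small stored fractions. Our main theorem makes this uniform in all the parameters.

\begin{theorem}\label{thm:main}
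For every $\eps\in(0,1)$ there is a constant $C$ with the following property. If
\begin{equation}
C\,5^d\,\frac NK\leq S\leq\frac NC,
\end{equation}
then
\begin{equation}
\Ropt\geq(1-\eps)\frac{N^2}{KS}.
\end{equation}
If, in addition, $N$ is large enough in terms of $K$ and $\eps$, then uncoded storage achieves a rate of at most $(1+\eps)N^2/(KS)$.
\end{theorem}

The lower bound holds for every $N$ divisible by $K$. The worst-case bound of \cite{AT} is at most $N/\lfloor m\rfloor$. Hence, in this range, it remains valid for arbitrary storage up to a factor that tends to one.

For a fixed stored fraction, the remaining gap is additive.

\begin{theorem}\label{thm:gap}
Fix $d$ and $\mu\in(0,1)$, and let $S=\mu N$. Then
\begin{equation}
\frac{1-\mu}{\mu}-\frac12\;\leq\;\psi(\mu)\;\leq\;\liminf_{K\to\infty}\liminf_{N\to\infty}\frac{\Ropt}{N/K}\;\leq\;\limsup_{K\to\infty}\limsup_{N\to\infty}\frac{\Ropt}{N/K}\;\leq\;\frac{1-\mu}{\mu}.
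\end{equation}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:gap} are proved in Appendix~\ref{app:gap}.

\begin{example}
If each worker stores $10\%$ of the data, the limiting optimal rate lies between $8.54$ and $9$ batches. At $1\%$ it lies between $98.5$ and $99$ batches. At the same fractions, the caching converses of \cite{YMA19} give about $5$ and $50$ files.
\end{example}

\section{Conclusion}

We determined the first-order cost of random data shuffling over all codes, for data points of bounded or slowly growing size. Storing raw points is asymptotically optimal when a worker holds many batches but only a small fraction of the data. Two questions remain. The first is whether the gap of at most half a batch at fixed $\mu$ can be closed. The second is whether the condition relating $d$ to $KS/N$ can be removed. Our method does not reach that case, because it describes the posterior of each data point by an empirical distribution on $2^d$ values.

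\begin{appendices}

\section{Upper Bound on $\Ropt$ (Proof of Theorem~\ref{thm:upper})}\label{app:upper}

\subsection{Placement and Update}

Form $\binom Ki$ disjoint classes of $\lfloor N/\binom Ki\rfloor$ points each, indexed by the $i$-element subsets of $[K]$. Worker $k$ permanently stores the classes whose index contains $k$. These hold at most $iN/K\leq S-N/K$ points. The remaining space holds the current batch and is overwritten at each epoch.

\subsection{Data Delivery}

Fewer than $\binom Ki$ points belong to no class, and the master sends them uncoded. For each $(i+1)$-element set $\mathcal M\subseteq[K]$ and each $k\in\mathcal M$, it lists the points of class $\mathcal M\setminus\{k\}$ that are assigned to worker $k$. It pads these $i+1$ lists with zeros to a common length and sends their XOR. Each worker in $\mathcal M$ stores every list but its own, so all workers recover their batches.

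The length of each list is hypergeometric, with a common mean $\nu\leq N/\bigl(K\binom Ki\bigr)$ and variance at most $\nu$. The expected maximum of $i+1$ such lengths is at most $\nu+\sqrt{(i+1)\nu}$. Summing over the $\binom K{i+1}$ sets $\mathcal M$ proves the theorem. \qed

\section{Lower Bound on $\Ropt$ (Proof of Theorem~\ref{thm:lower})}\label{app:lower}

\subsection{Reduction to Independent Requests}

\begin{definition}
A \emph{$(g,n,\mu,r)$ request scheme} consists of functions $Z_1,\dots,Z_g$ of $D$ and, for every tuple of lists $\mathbf s=(s_1,\dots,s_g)\in([N]^n)^g$, a function $X_{\mathbf s}$ of $D$. They must satisfy three conditions:
\begin{enumerate}
\item $H(Z_k)\leq\mu N$ for every $k$;
\item $D_{s_k}$ is a function of $(X_{\mathbf s},Z_k)$ for every $\mathbf s$ and $k$;
\item the average of $H(X_{\mathbf s})$ over all $\mathbf s$ is at most $rn$.
\end{enumerate}
\end{definition}

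\begin{lemma}\label{lem:reduce}
Suppose that a shuffling scheme has rate $R$. Let $g,u$ be positive integers with $gu\leq K$, and put $n=uN/K$. Then there is a $(g,\,n,\,uS/N,\,R/n+g^2n/N)$ request scheme.
\end{lemma}

\begin{proof}
Fix an epoch, and fix a value of the past shuffles for which the next broadcast $X_\pi$ has entropy at most $R$ on average over the next shuffle $\pi$. Form $g$ disjoint teams of $u$ workers, and let $Z_k$ be the joint storage of team $k$. Then $H(Z_k)\leq uS$.

Given $\mathbf s$, call one of its $gn$ entries \emph{repeated} if another entry has the same value. Call a shuffle \emph{compatible} with $\mathbf s$ if, for every $k$, it assigns each non-repeated entry of $s_k$ to a worker in team $k$. Compatible shuffles exist, because each team receives $n$ points.

Draw $\mathbf s$ uniformly, and then draw a compatible shuffle uniformly. The law of this shuffle is invariant under permutations of $[N]$, so it is uniform. Let $\pi(\mathbf s)$ be a compatible shuffle that minimizes $H(X_\pi)$. It follows that $H(X_{\pi(\mathbf s)})$ has average at most $R$.

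Let $X_{\mathbf s}$ consist of $X_{\pi(\mathbf s)}$ and the data points at the repeated entries. Team $k$ can recover $D_{s_k}$ from it. The expected number of repeated entries is at most $g^2n^2/N$.
\end{proof}

Both lower bounds follow from the next proposition.

\begin{proposition}\label{prop:core}
Let $\mu\in(0,1)$ and $0<r<\psi(\mu)$. There is a positive integer $c=c(\mu,r)$ such that, for every $d$, no $(g,n,\mu,r)$ request scheme exists with $g=c\,d\,2^d$ and $N\geq c\,g\,n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} from Proposition~\ref{prop:core}]
We may assume that $\eps<\psi(\mu)$. Put $r=\psi(\mu)-\eps/2$, and take $c$ and $g$ from the proposition. The ratio $d^24^d/5^d$ is bounded. Hence, for a suitable $C$, the condition $K\geq C5^d$ implies $K\geq cg$ and $g^2/K\leq\eps/2$. If a scheme had rate below $(N/K)(\psi(\mu)-\eps)$, then Lemma~\ref{lem:reduce} with $u=1$ would give a $(g,N/K,\mu,r)$ request scheme. This contradicts the proposition.
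\end{proof}

The rest of this appendix proves Proposition~\ref{prop:core}. Epochs play no further role.

\subsection{Lists that are Nearly Independent of the Data}

The first lemma bounds the entropy of the points in a list that is only weakly correlated with the data and the side information.

\begin{lemma}\label{lem:list}
For every $\alpha>0$ there is a constant $A_\alpha$, depending only on $\alpha$, with the following property. Let $(D,F,s)$ be jointly distributed, with $s$ uniform on $[N]^n$. Then
\[
H(D_s\mid F,s)\geq n\bigl(w(F,s,D_s)-\alpha\bigr)-A_\alpha\,d\,I(s;D,F).
\]
\end{lemma}

\begin{proof}
Write $s=(i_1,\dots,i_n)$, and put
\[
F_j=(F,i_1,\dots,i_{j-1},D_{i_1},\dots,D_{i_{j-1}}),\qquad \eta_j=I(i_j;D,F_j).
\]
The entries of $s$ are independent, so $\sum_j\eta_j=I(s;D,F)$. Expand $H(s,D_s\mid F)$ by the chain rule in the order $i_1,D_{i_1},i_2,D_{i_2},\dots$. Using $H(i_j\mid F_j)\geq\log N-\eta_j$ and $H(s\mid F)\leq n\log N$, we get
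\begin{equation}\label{eq:list1}
H(D_s\mid F,s)\geq\sum_{j=1}^n\bigl(H(D_{i_j}\mid F_j,i_j)-\eta_j\bigr).
\end{equation}

Fix $j$. Let $\mathsf P$ be the law of $(D,F_j,i_j)$. Let $\mathsf Q$ be the law obtained by replacing $i_j$ with an independent uniform index. Their divergence is $d\eta_j$ bits. By Pinsker's inequality, their total variation distance is at most $\sqrt{d\eta_j}$.

Let $p(\cdot\mid f,i)$ be the law of $D_i$ given $(F_j,i_j)=(f,i)$ under $\mathsf P$, chosen arbitrarily if this event has probability zero. Put $\beta=1-2^{-\alpha/2}$ and $M=1+\log_2(1/\beta)$, and define
\[
\xi=-\log\bigl((1-\beta)\,p(D_{i_j}\mid F_j,i_j)+\beta2^{-d}\bigr)\in[0,M].
\]
Then $\Ex_{\mathsf P}\,\xi\leq H(D_{i_j}\mid F_j,i_j)+\alpha/2$. Also $\Ex_{\mathsf Q}\,\xi\geq w(F_j)$, because cross-entropy is at least entropy. Therefore
\[
H(D_{i_j}\mid F_j,i_j)\geq w(F_j)-\frac\alpha2-M\sqrt{d\eta_j}\geq w(F,s,D_s)-\alpha-\frac{M^2}{2\alpha}\,d\eta_j .
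\]
Substituting in \eqref{eq:list1} proves the lemma with $A_\alpha=1+M^2/(2\alpha)$.
\end{proof}

\subsection{Bundles of Broadcasts}

Fix a $(g,n,\mu,r)$ request scheme, an integer $J$ with $3\leq J\leq g$, and a prime $p$ with $g\leq p\leq2g$. The elements of $[J]\times\mathbb Z_p$ are called \emph{cells}. Their number is $B=Jp\leq2Jg$. For $k\in[g]$, the \emph{lines of direction $k$} are the sets
\[
\{(i,\,z+ki):i\in[J]\},\qquad z\in\mathbb Z_p .
\]
Each line has $J$ cells. Each cell lies on exactly one line of each direction, and two distinct cells lie on at most one common line.

\begin{definition}
Give each line $\ell$ a uniform list $s_\ell\in[N]^n$, with the lists independent of each other and of $D$. For a cell $j$, let $\mathbf s(j)$ be the $g$-tuple of lists on the lines through $j$, ordered by direction, and put $Y_j=(\mathbf s(j),X_{\mathbf s(j)})$. A random variable $Y$ is a \emph{bundle} if $(D,Y)$ has the same law as $(D,(Y_j)_j)$.
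\end{definition}

The definition does not restrict how a bundle depends on other random variables. Every bundle has the following two properties:
\begin{itemize}
\item $I(Y;D)\leq rnB$;
\item if $\ell$ has direction $k$, then $D_{s_\ell}$ is a function of $(Y_j,Z_k)$ for every cell $j\in\ell$.
\end{itemize}

The next lemma shows that a bundle carries substantial information about a typical $Z_k$. This holds even given side information that is correlated with the lists.

\begin{lemma}\label{lem:bundle}
There is a constant $C_J$, depending only on $J$, with the following property. Let $Y$ be a bundle, let $\kappa\geq r$, and let $E$ satisfy $I(Y;E\mid D)\leq\kappa nB$. Then
\[
\frac1g\sum_{k=1}^g I(Y;Z_k\mid E)\geq nB\left(\frac1g\sum_{k=1}^g w(E,Y,Z_k)-\frac4J-\frac{C_J\,d\,\kappa}{g}\right).
\]
\end{lemma}

\begin{proof}
Put $\delta=1/J$ and $\Lambda=\kappa nB$. The lists are independent of $D$, so the hypothesis gives
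\begin{equation}\label{eq:budget}
I\bigl((s_\ell)_\ell;D,E\bigr)\leq\Lambda .
\end{equation}
For a set $P$ of cells, write $Y_P=(Y_j)_{j\in P}$. Entropies are always evaluated for a fixed $P$. The symbol $\Ex_\theta$ then averages over a random $P$ that contains each cell independently with probability $\theta$. For a line $\ell$ and distinct cells $j,j'\in\ell$, define
\[
\beta_\ell(\theta)=\Ex_\theta\, I(s_\ell;D,E,Y_{P\setminus\ell}),\qquad
\gamma_{jj'}(\theta)=\Ex_\theta\, I(Y_j;Y_{j'}\mid E,Y_{P\setminus\{j,j'\}},s_\ell).
\]
Let $\beta(\theta)$ be the sum of $\beta_\ell(\theta)$ over all lines. Let $\gamma(\theta)$ be the sum of $\gamma_{jj'}(\theta)$ over all ordered pairs of distinct cells on a common line. These sums range over all $g$ directions, but we will bound them by multiples of $\Lambda$ that depend only on $J$.

\medskip
\noindent\emph{Step 1: the bound on $\beta$.}
Fix $P$. The variable $Y_P$ is a function of $D$ and the lists on the lines that meet $P$. By the independence of the lists and \eqref{eq:budget},
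\[
\sum_{\ell:\,\ell\cap P=\emptyset}I(s_\ell;D,E,Y_P)\leq I\bigl((s_\ell)_{\ell\cap P=\emptyset};\,D,E,(s_\ell)_{\ell\cap P\neq\emptyset}\bigr)\leq\Lambda .
\]
The event $\ell\cap P=\emptyset$ has probability $(1-\theta)^J$ and is independent of $P\setminus\ell$. Averaging over $P$ gives $(1-\theta)^J\beta(\theta)\leq\Lambda$. Hence
\begin{equation}\label{eq:beta}
\beta(\theta)\leq(2J)^J\Lambda\qquad\text{for }0\leq\theta\leq1-\delta/2 .
\end{equation}

\medskip
\noindent\emph{Step 2: the bound on $\gamma$.}
Let $\nu(P)$ be the number of lines that meet $P$, and put
\[
\Phi(P)=\nu(P)\,n\log N-H(Y_P\mid E),\qquad \varphi(\theta)=\Ex_\theta\,\Phi(P).
\]
The rate condition gives $\Phi(P)\geq-rn|P|$, and \eqref{eq:budget} gives $\Phi(P)\leq\Lambda$. Thus the polynomial $\varphi$ satisfies $|\varphi|\leq\Lambda$ on $[0,1]$. Writing $P'=P\setminus\{j,j'\}$ and summing over ordered pairs, we have
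\[
\varphi''(\theta)=\sum_{j\neq j'}\Ex_\theta\bigl[\Phi(P'\cup\{j,j'\})-\Phi(P'\cup\{j\})-\Phi(P'\cup\{j'\})+\Phi(P')\bigr].
\]
If no line contains both $j$ and $j'$, the bracket equals $I(Y_j;Y_{j'}\mid E,Y_{P'})\geq0$. If both lie on $\ell$, then $s_\ell$ is part of both $Y_j$ and $Y_{j'}$, and the bracket equals
\[
I(Y_j;Y_{j'}\mid E,Y_{P'},s_\ell)+H(s_\ell\mid E,Y_{P'})-\mathbf 1[\ell\cap P'=\emptyset]\,n\log N .
\]
The last two terms both vanish if $\ell$ meets $P'$. Otherwise $P'=P\setminus\ell$, and together they equal $-I(s_\ell;E,Y_{P\setminus\ell})$. Consequently
\[
\varphi''(\theta)\geq\gamma(\theta)-J^2\beta(\theta).
\]
By the mean value theorem, there are $\theta_1\in(0,\delta)$ and $\theta_2\in(1-\delta,1-\delta/2)$ with $|\varphi'(\theta_1)|\leq2J\Lambda$ and $|\varphi'(\theta_2)|\leq4J\Lambda$. Integrate from $\theta_1$ to $\theta_2$, and use $\gamma\geq0$ and \eqref{eq:beta}. This gives
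\begin{equation}\label{eq:gamma}
\int_\delta^{1-\delta}\gamma(\theta)\,d\theta\leq\bigl(6J+J^2(2J)^J\bigr)\Lambda .
\end{equation}

\medskip
\noindent\emph{Step 3: the information about $Z_k$.}
Differentiating $\Ex_\theta\, I(Y_P;Z_k\mid E)$ in $\theta$ shows that
\begin{equation}\label{eq:area}
I(Y;Z_k\mid E)=\sum_j\int_0^1\Ex_\theta\, I(Y_j;Z_k\mid E,Y_{P\setminus\{j\}})\,d\theta .
\end{equation}
Fix $k$, a cell $j$ and $\theta\in[\delta,1-\delta]$. Let $\ell$ be the line of direction $k$ through $j$. Put
\[
F=(E,Y_{P\setminus\ell},s_\ell),\qquad Q=(P\cap\ell)\setminus\{j\}.
\]
Suppose that $Q\neq\emptyset$. Then $Y_Q$ contains $s_\ell$. Moreover, $D_{s_\ell}$ is a function of $(Y_j,Z_k)$ and also a function of $(Y_Q,Z_k)$. Therefore
\begin{align*}
I(Y_j;Z_k\mid E,Y_{P\setminus\{j\}})&=I(Y_j;Z_k\mid F,Y_Q)\\
&\geq I(Y_j;Y_Q\mid F,Z_k)-I(Y_j;Y_Q\mid F)\\
&\geq H(D_{s_\ell}\mid F,Z_k)-I(Y_j;Y_{\ell\setminus\{j\}}\mid F).
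\end{align*}
The last expression is at most $n$. So if $Q=\emptyset$, which has probability $(1-\theta)^{J-1}$, the resulting inequality still holds once $n$ is subtracted from its right side.

We now estimate the two terms of that expression. Apply Lemma~\ref{lem:list} with side information $(E,Y_{P\setminus\ell},Z_k)$. Since $Z_k$ is a function of $D$, and $(F,Z_k,D_{s_\ell})$ is a function of $(E,Y,Z_k)$, we get
\[
\Ex_\theta\, H(D_{s_\ell}\mid F,Z_k)\geq n\bigl(w(E,Y,Z_k)-\delta\bigr)-A_\delta\,d\,\beta_\ell(\theta).
\]
Next, expand $I(Y_j;Y_{\ell\setminus\{j\}}\mid F)$ by the chain rule in a fixed order. The term for $j'$ is $I(Y_j;Y_{j'}\mid F,Y_{Q'})$ for a fixed set $Q'\subseteq\ell\setminus\{j,j'\}$. The event $P\cap(\ell\setminus\{j,j'\})=Q'$ has probability at least $\delta^J$ and is independent of $P\setminus\ell$. Hence the average of this term is at most $J^J\gamma_{jj'}(\theta)$. Altogether,
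\begin{align*}
\Ex_\theta\, I(Y_j;Z_k\mid E,Y_{P\setminus\{j\}})\geq{}& n\bigl(w(E,Y,Z_k)-\delta-(1-\theta)^{J-1}\bigr)\\
&-A_\delta\,d\,\beta_\ell(\theta)-J^J\sum_{j'\in\ell\setminus\{j\}}\gamma_{jj'}(\theta).
\end{align*}

The integrand in \eqref{eq:area} is nonnegative, so we may restrict the integral to $[\delta,1-\delta]$. There the first term above integrates to at least $n(w(E,Y,Z_k)-4\delta)$. Now sum over $j$ and $k$. Each $\beta_\ell$ occurs $J$ times and each $\gamma_{jj'}$ occurs once. By \eqref{eq:beta} and \eqref{eq:gamma}, these terms contribute a total loss of at most $C_J\,d\,\Lambda$. Dividing by $g$ proves the lemma.
\end{proof}

\subsection{Copying Bundles over Posterior Samples}

The next lemma produces new bundles that say little about $D$ whenever $w(E)$ is close to $G(E)$.

\begin{lemma}\label{lem:copy}
Let $E$ be a random variable that includes bundles $Y^1,\dots,Y^q$, where $q\geq1$. Let $L$ and $\Delta$ be positive integers, and put
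\[
\Theta=\sum_{i=1}^qH(Y^i)-H(Y^1,\dots,Y^q),\qquad
\zeta=\frac{2^d\log(L+1)+\Theta/N}{L}.
\]
Then one can adjoin to $(D,E)$ bundles $\widetilde Y^1,\dots,\widetilde Y^\Delta$ such that
\begin{align}
I(\widetilde Y^1,\dots,\widetilde Y^\Delta;D\mid E)&\leq\Delta\min\Bigl\{rnB,\ \frac Nq\bigl(w(E)-G(E)+\zeta\bigr)\Bigr\},\label{eq:copy1}\\
I(\widetilde Y^i;D,E,\widetilde Y^1,\dots,\widetilde Y^{i-1})&\leq L\,rnB\qquad\text{for all } i\in[\Delta].\label{eq:copy2}
\end{align}
\end{lemma}

\begin{proof}
Let $M=(N/q)(w(E)-G(E)+\zeta)$. If $M\geq rnB$, build the new bundles from fresh independent lists. Both inequalities then follow from $I(\widetilde Y^i;D)\leq rnB$. Assume from now on that $M<rnB$.

Let $\tau=(D^{(1)},\dots,D^{(L)})$, where $D^{(1)}=D$ and the $L$ data-sets are independent and identically distributed given $E$. Then $H(\tau\mid E)=LN\,G(E)$.

Fix $x\in[N]$, and let $\tau_x=(D^{(1)}_x,\dots,D^{(L)}_x)$. The type (empirical distribution) of $\tau_x$ takes at most $(L+1)^{2^d}$ values. Given its type, $\tau_x$ is uniform on the type class, whatever the value of $E$. Hence
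\[
H(\tau_x)=H(\text{type})+H(\tau_x\mid\text{type},E)\leq2^d\log(L+1)+L\,H(D_x\mid E).
\]
Summing over $x$ gives
\[
I(E;\tau)\leq LN\bigl(w(E)-G(E)\bigr)+N2^d\log(L+1).
\]
By the subadditivity of conditional entropy,
\[
\sum_{i=1}^qI(Y^i;\tau)\leq\Theta+I(Y^1,\dots,Y^q;\tau)\leq\Theta+I(E;\tau)\leq qLM .
\]
Choose $i_0$ with $I(Y^{i_0};\tau)\leq LM$.

Given $\tau$, draw $\widetilde Y^1,\dots,\widetilde Y^\Delta$ from the conditional law of $Y^{i_0}$ given $\tau$, independently of each other and of $E$. Each pair $(\tau,\widetilde Y^i)$ has the law of $(\tau,Y^{i_0})$. Since $D$ is part of $\tau$, each $\widetilde Y^i$ is a bundle. By data processing, the left side of \eqref{eq:copy2} is at most $I(\widetilde Y^i;\tau)\leq LM\leq LrnB$.

Write $\widetilde Y=(\widetilde Y^1,\dots,\widetilde Y^\Delta)$. The law of $(E,\tau)$ is invariant under permutations of the $L$ data-sets. So is the conditional law of $Y^{i_0}$ given $\tau$, and hence so is the law of $(E,\tau,\widetilde Y)$. Because the data-sets are independent given $E$,
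\[
L\,I(\widetilde Y;D\mid E)=\sum_{l=1}^LI(\widetilde Y;D^{(l)}\mid E)\leq I(\widetilde Y;\tau\mid E)\leq I(\widetilde Y;\tau)\leq\Delta LM .
\]
This proves \eqref{eq:copy1}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

\noindent\textbf{Parameters.}
Let $a_*>0$ solve $e^{-a_*}=ra_*$. The function $e^{-a}/a$ is decreasing, and it equals $\psi(\mu)$ at $a=\ln\frac1{1-\mu}$. Since $r<\psi(\mu)$, we have
\begin{equation}\label{eq:eps}
\eps:=\frac{1-e^{-a_*}-\mu}{9}\in\Bigl(0,\frac19\Bigr).
\end{equation}
Choose an integer $T\geq2$ with $T\eps\geq\max\{a_*,\ln(1/\eps)\}$. Put $\zeta_0=1/(2T)$ and $J=16T$. Choose integers $1=b_0\leq b_1\leq\dots\leq b_{T-1}$, one after another, so that
\begin{equation}\label{eq:bt}
\frac{1+\log_2(b_t+1)+r\sum_{i<t}b_i}{b_t}\leq\zeta_0\qquad(1\leq t\leq T-1).
\end{equation}
Finally, choose an integer
\[
c\geq\max\{2J/\eps,\ 2C_J\,r\,b_{T-1}/\zeta_0\}.
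\]
All of these numbers depend only on $\mu$ and $r$.

Suppose that a $(g,n,\mu,r)$ request scheme exists with $g=cd2^d$ and $N\geq cgn$. Then $N\geq g\geq J$ and $nB\leq2Jgn\leq\eps N$. Put
\[
\Delta=\Bigl\lceil\frac{\eps N}{nB}\Bigr\rceil,\qquad h=\frac{\Delta nB}{N},\qquad a_t=th,\qquad L_t=b_t2^d,\qquad \kappa=rL_{T-1}.
\]
The number $hN$ is an integer, and
\begin{equation}\label{eq:errors}
\eps\leq h\leq2\eps,\qquad Th\zeta_0\leq\eps,\qquad \frac4J+\frac{C_J\,d\,\kappa}{g}\leq\zeta_0 .
\end{equation}

\medskip
\noindent\textbf{Construction.}
Let $E_0$ be constant. In round $t=0,\dots,T-1$ we build $E_{t+1}$ from $E_t$ in two steps.
\begin{enumerate}
\item Adjoin $\Delta$ bundles. For $t=0$, use fresh independent lists. For $t\geq1$, use Lemma~\ref{lem:copy} with $E=E_t$, $q=t\Delta$ and $L=L_t$. Let $F_t$ consist of $E_t$ and the new bundles. The posterior samples are not included.
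\item Draw a uniform list $U_t\in[N]^{hN}$, independently of everything so far, and put $E_{t+1}=(F_t,U_t,D_{U_t})$.
\end{enumerate}
Inequality \eqref{eq:copy2} holds with $L=L_t$ in every round, including round $0$.

The quantity $\Theta$ is the sum, over the existing bundles, of the mutual information between a bundle and its predecessors. In round $t$ it is therefore at most
\[
\sum_{i<t}\Delta L_i\,rnB\leq N2^dr\sum_{i<t}b_i .
\]
Also $\log(L_t+1)\leq1+\log_2(b_t+1)$. By \eqref{eq:bt}, every application of Lemma~\ref{lem:copy} has $\zeta\leq\zeta_0$.

Write $G_t=G(E_t)$ and $w_t=w(E_t)$, and define
\[
x_t=\frac1NI(F_t;D\mid E_t),\qquad y_t=\frac1NH(D_{U_t}\mid F_t,U_t).
\]
By the chain rule and \eqref{eq:copy1},
\begin{equation}\label{eq:rec}
G_t-G_{t+1}=x_t+y_t,\qquad x_t\leq rh,\qquad t\,x_t\leq w_t-G_t+\zeta_0 .
\end{equation}
Now expand the entropy of $D_{U_t}$ one entry at a time. Each index is uniform and independent of all that precedes it, so each term equals $w$ of the information available at that moment. Since $w$ is monotone,
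\begin{equation}\label{eq:pin}
y_t\geq h\,w_{t+1},\qquad H(D_{U_t}\mid F_t,U_t,Z_k)\leq hN\,w(F_t,Z_k).
\end{equation}

\medskip
\noindent\textbf{An upper bound on $\sum_t y_t$.}
Apply Lemma~\ref{lem:bundle} to each bundle of round $t$, taking as side information $E_t$ and the earlier bundles of that round. Its hypothesis follows from \eqref{eq:copy2}. By \eqref{eq:errors} and the monotonicity of $w$,
\[
\frac1g\sum_kI(F_t;Z_k\mid E_t)\geq hN\Bigl(\frac1g\sum_kw(F_t,Z_k)-\zeta_0\Bigr).
\]
By \eqref{eq:pin},
\[
I(E_{t+1};Z_k\mid F_t)\geq Ny_t-hN\,w(F_t,Z_k).
\]
Average the second inequality over $k$ and add it to the first. The terms $w(F_t,Z_k)$ cancel. Summing over $t$ and using $H(Z_k)\leq\mu N$, we obtain
\begin{equation}\label{eq:yupper}
\sum_{t=0}^{T-1}y_t\leq\mu+Th\zeta_0\leq\mu+\eps .
\end{equation}

\medskip
\noindent\textbf{A lower bound on $\sum_t y_t$.}
A given index is absent from $U_0,\dots,U_{t-1}$ with probability $(1-1/N)^{a_tN}$. This probability is at most $e^{-a_t}$. It is at least $e^{-a_t}\bigl(1-a_t/(N-1)\bigr)\geq e^{-a_t}-1/N$. Also, $Ny_i$ is at most the expected number of distinct indices that first appear in $U_i$. Hence $\sum_{i<t}y_i\leq1-e^{-a_t}+1/N$. Together with \eqref{eq:rec}, these facts give
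\begin{equation}\label{eq:Gbounds}
G_t\geq(e^{-a_t}-ra_t)_+-\frac1N,\qquad G_T\leq e^{-a_T}\leq\eps .
\end{equation}

Let $1\leq t\leq T-1$. Multiply the last inequality in \eqref{eq:rec} by $h$. Substitute $x_t=G_t-G_{t+1}-y_t$, and use $hw_t\leq y_{t-1}$ from \eqref{eq:pin}. This gives
\[
y_{t-1}+a_ty_t\geq hG_t+a_t(G_t-G_{t+1})-h\zeta_0 .
\]
Divide by $1+a_t$ and sum over $t$. On the left, the coefficient of each $y_t$ is at most $\frac1{1+a_{t+1}}+\frac{a_t}{1+a_t}\leq1$. On the right, sum by parts, using
\[
\frac{a_t}{1+a_t}-\frac{a_{t-1}}{1+a_{t-1}}\geq\frac h{(1+a_t)^2}.
\]
With $\omega(a)=\frac1{1+a}+\frac1{(1+a)^2}\leq2$, the result is
\begin{equation}\label{eq:parts}
\sum_{t=0}^{T-1}y_t\geq h\sum_{t=1}^{T-1}\omega(a_t)G_t-G_T-Th\zeta_0 .
\end{equation}

The function $\Gamma(a)=\omega(a)(e^{-a}-ra)_+$ is nonincreasing, is at most $2$, and vanishes for $a\geq a_*$. On $[0,a_*]$ it is the derivative of $\frac{a}{1+a}(e^{-a}-ra)-e^{-a}$. Since $a_T\geq a_*$,
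\[
h\sum_{t=1}^{T-1}\Gamma(a_t)\geq\int_0^{a_*}\Gamma(a)\,da-2h=1-e^{-a_*}-2h .
\]
Insert this and \eqref{eq:Gbounds} in \eqref{eq:parts}. Since $N\geq16T$, we have $2Th/N\leq\eps$, and so
\begin{equation}\label{eq:ylower}
\sum_{t=0}^{T-1}y_t\geq1-e^{-a_*}-2h-\frac{2Th}N-G_T-Th\zeta_0\geq1-e^{-a_*}-7\eps .
\end{equation}

Inequalities \eqref{eq:yupper} and \eqref{eq:ylower} give $1-e^{-a_*}-\mu\leq8\eps$, which contradicts \eqref{eq:eps}. This proves Proposition~\ref{prop:core}, and with it Theorem~\ref{thm:lower}. \qed

\section{Gap Analysis (Proofs of Theorems~\ref{thm:main} and~\ref{thm:gap})}\label{app:gap}

\subsection{Small Stored Fractions (Theorem~\ref{thm:main})}

Since $\mu\psi(\mu)\to1$ as $\mu\to0$, we can fix $\mu\in(0,1)$ and $r$, depending only on $\eps$, such that
\[
r_0:=\frac{1-\eps/2}{\mu}<r<\psi(\mu).
\]
Take $c=c(\mu,r)$ and $g=cd2^d$ from Proposition~\ref{prop:core}. Choose $C\geq2/(\eps\mu)$ so large that, for every $d$, the condition $m\geq C5^d$ implies $m\geq cg$ and $g^2/m\leq r-r_0$.

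Consider a scheme of rate $R$ whose parameters satisfy the hypothesis of the theorem. Put $u=\lfloor\mu N/S\rfloor$ and $n=uN/K$. Since $\mu N/S\geq2/\eps$, we have
\[
u\geq(1-\eps/2)\,\frac{\mu N}S\geq1,\qquad \frac nN=\frac uK\leq\frac1m .
\]
Hence $gu\leq K$, $N\geq cgn$ and $uS\leq\mu N$. If $R\leq r_0n$, then Lemma~\ref{lem:reduce} gives a $(g,n,\mu,r)$ request scheme, which contradicts Proposition~\ref{prop:core}. Therefore
\[
R>r_0\,\frac{uN}K\geq(1-\eps/2)^2\,\frac{N^2}{KS}\geq(1-\eps)\frac{N^2}{KS}.
\]

In the other direction, Theorem~\ref{thm:upper} gives a rate of at most $N/\lfloor m\rfloor+O_K(\sqrt N)$. Enlarge $C$ so that $m/\lfloor m\rfloor\leq1+\eps/2$. Since $N^2/(KS)=N/m\geq N/K$, the error term is at most $(\eps/2)N/m$ once $N$ is large in terms of $K$ and $\eps$. \qed

\subsection{Fixed Stored Fractions (Theorem~\ref{thm:gap})}

Theorem~\ref{thm:lower} gives the lower limit $\psi(\mu)$. Theorem~\ref{thm:upper} gives the upper limit, because $(K-i)/(i+1)\to(1-\mu)/\mu$ when $i=\lfloor\mu K\rfloor-1$.

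It remains to compare the two limits. Put $z=\ln\frac1{1-\mu}$. Using $\coth v-1/v\leq v/3$ for $v>0$, we get
\[
\frac{1-\mu}{\mu}-\psi(\mu)=e^{-z}\Bigl(\frac1{1-e^{-z}}-\frac1z\Bigr)=\frac{e^{-z}}2\Bigl(1+\coth\frac z2-\frac2z\Bigr)\leq\frac{e^{-z}}2\Bigl(1+\frac z6\Bigr)\leq\frac12 .
\]
This completes the proof. \qed

\end{appendices}
\end{document}
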